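\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{spthm}{Main Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Xh}{{\widehat{\mathcal X}}}
\newcommand{\Or}{{\mathcal O}}

\begin{document}

\title[Parabolic motions as minimizers with fixed ends]
{Parabolic motions of the Newtonian $N$-body problem\\ as minimizers with fixed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maderna and Venturelli proved that every configuration of the Newtonian
$N$-body problem is the starting point of a globally minimizing parabolic
motion, asymptotic to any prescribed minimizing central configuration. We give
a short proof of this theorem. The substitution $x(t)=t^{2/3}y(t^{-1/3})$
turns the action into an integral over $[0,1]$ with a nonnegative integrand,
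and it turns the asymptotic condition into the value of $y$ at $0$. The motion
is then obtained from a single minimization with fixed ends.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $N\ge 2$ bodies with positive masses $m_1,\dots,m_N$ move in $\R^d$,
$d\ge 2$, according to Newton's law
\begin{equation}\label{newton}
\ddot{\vec r}_j=\sum_{k\neq j} m_k\,
\frac{\vec r_k-\vec r_j}{|\vec r_k-\vec r_j|^3},\qquad j=1,\dots,N,
\end{equation}
their center of mass being at the origin. A path that minimizes the Lagrangian
action between its ends satisfies (\ref{newton}) as long as it avoids
collisions. That it does avoid them is the content of Marchal's theorem
(see \cite{Mar}, \cite{Ch}, and \cite{FT} for arbitrary $d\ge 2$).

\begin{thm}[Marchal]\label{marchal}
Let $d\ge 2$. If a path $[a,b]\to(\R^d)^N$ has least action among the
absolutely continuous paths defined on $[a,b]$ with the same ends, then it has
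no collision in the open interval $(a,b)$.
\end{thm}

We are concerned with the problem in which one of the two ends is at infinity.
The moment of inertia and the potential of a configuration
$x=(\vec r_1,\dots,\vec r_N)$ are
$$
I(x)=\sum_{j} m_j|\vec r_j|^2,\qquad
U(x)=\sum_{j<k}\frac{m_jm_k}{|\vec r_j-\vec r_k|}.
$$
A {\sl minimizing normalized central configuration} is a point $x_0$ of the
ellipsoid $\{I=1\}$ at which the restriction of $U$ takes its least value. A
solution $\gamma$ is {\sl parabolic} if $\dot\gamma(t)\to0$, and it is
{\sl asymptotic to} $x_0$ if $I(\gamma(t))^{-1/2}\gamma(t)\to x_0$, as
$t\to+\infty$. Our purpose is to give a new proof of the following result of
Maderna and Venturelli \cite{MV}.

\begin{spthm}
Let $x_i$ be a configuration, with or without collisions, and let $x_0$ be a
minimizing normalized central configuration. There is a path
$\gamma:[0,+\infty)\to(\R^d)^N$ with $\gamma(0)=x_i$ such that
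\begin{itemize}
\item[(a)] on every compact interval of $[0,+\infty)$, $\gamma$ minimizes the
action with fixed ends;
\item[(b)] for $t>0$, $\gamma$ is collision-free and solves (\ref{newton});
\item[(c)] $\gamma$ is parabolic and asymptotic to $x_0$.
\end{itemize}
\end{spthm}

As in \cite{MV}, the configuration $x_0$ may be degenerate. The condition
$d\ge2$, which enters there through Marchal's theorem, cannot be removed, since
bodies on a line cannot change their order without colliding.

In \cite{MV} the solution is a limit of minimizers defined on longer and longer
intervals, and the difficulty is to prove (c) for this limit. This is done with
Lambert's theorem and asymptotic expansions of the Keplerian action. Percino
and S\'anchez-Morgado \cite{PS}, building on these ideas, obtained such
solutions as calibrating curves of a Busemann function. A simpler proof, the
closest to ours, is due to Polimeni and Terracini \cite{PT}; it has been
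extended to other homogeneous potentials in \cite{BPT} and \cite{Wu}. They
minimize a renormalized action over a Hilbert space of perturbations of the
homothetic parabolic motion, defined on $[1,+\infty)$. Their integrand has no
sign and the interval is unbounded, so that coercivity and weak lower
semicontinuity each require estimates, based on Hardy-type inequalities.

Here we take as unknown the path $y:[0,1]\to(\R^d)^N$ related to the motion by
$x(t)=t^{2/3}y(t^{-1/3})$, $t\ge1$. Up to a factor and to boundary terms, the
action becomes
$$
\int_0^1\left(\frac{\|y'\|^2}{2}+\frac{W(y)}{s^2}\right)ds,
\qquad W=9U+I-\min(9U+I),
$$
and $W$ vanishes at a positive multiple $\alpha x_0$ of $x_0$. We minimize this
integral among the paths joining $\alpha x_0$ to $x_i$. Since $W\ge0$,
coercivity is evident and semicontinuity follows from Fatou's lemma. The motion
is asymptotic to $x_0$ because $y$ is continuous at $0$. Thus we need neither
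the Kepler problem, nor a sequence of approximating solutions, nor weighted
function spaces. Apart from textbook analysis, the only result we use without
proof is Theorem \ref{marchal}. As in the earlier proofs, it serves only to
deduce (b) from (a).

Several ingredients have antecedents. The idea of minimizing once, over the
whole half-line, an action whose divergent part has been removed belongs to
\cite{PT}; in the variable $t$ our integrand differs from theirs by a constant
factor and a total derivative. The integration by parts in Lemma \ref{change}
is of the kind used in the classical proof of Hardy's inequality. Lemma
\ref{positive} is equivalent to the quadratic lower bound on $U$ used for
coercivity in that approach (see \cite[Section 2]{Wu}). Another nonnegative
renormalization, in polar coordinates, is used by Yang and Zhang \cite{YZ} to
study uniqueness. Finally, $t^{-2/3}x$ is the comoving position of Newtonian
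cosmology (see \cite{EG}), and $t^{-1/3}$ plays the role of the McGehee-type
coordinate $I^{-1/4}$ at infinity. What we add is the observation that, in
these variables, the theorem is a problem with fixed ends for a nonnegative
Lagrangian on a compact interval.

Section \ref{setting} contains the change of variables. We prove (a) and (b) in
Section \ref{construction}, and (c) in Section \ref{parabolicity}. The Appendix
is not needed for the Main Theorem. It shows that two later refinements,
minimality in free time and a remainder of order $t^{1/3}$, follow from the
same construction.

\section{\bf Variational setting}\label{setting}

Let $\X\subset(\R^d)^N$ be the space of configurations with center of mass at
the origin. We give it the norm $\|x\|=I(x)^{1/2}$, and we write $x\cdot y$ and
$\nabla$ for the corresponding scalar product and gradient. The set $\Xh$ of
collision-free configurations is the complement in $\X$ of finitely many
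subspaces of codimension $d\ge2$, so it is open and connected. With the value
$+\infty$ at collisions, $U:\X\to(0,+\infty]$ is continuous and homogeneous of
degree $-1$. On $\Xh$, equations (\ref{newton}) read $\ddot x=\nabla U(x)$,
which is the Euler--Lagrange equation of the action
$$
A_L(x)=\int_a^b\left(\frac{\|\dot x\|^2}{2}+U(x)\right)dt.
$$

\begin{defi}
A minimizer is an absolutely continuous path $[a,b]\to\X$ whose action is
finite and least among all absolutely continuous paths $[a,b]\to\X$ with the
same ends.
\end{defi}

The restriction of a minimizer to a subinterval is a minimizer. Allowing
competitors in $(\R^d)^N$ would change nothing, because subtracting the center
of mass from a path does not increase its action.

From now on $x_i\in\X$ and $x_0$ are those of the Main Theorem. We put
$$
\alpha=\left(\frac{9U(x_0)}{2}\right)^{1/3},\qquad
W(y)=9U(y)+\|y\|^2-3\alpha^2,\qquad y\in\X.
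$$
The minimality of $x_0$ is used only in the next lemma.

\begin{lem}\label{positive}
We have $W\ge0$ on $\X$, and $W(\alpha x_0)=0$.
\end{lem}

\begin{proof}
We have $W(0)=+\infty$. If $r=\|y\|>0$, then $9U(y)\ge 9U(x_0)/r=2\alpha^3/r$,
and the inequality between the arithmetic and geometric means gives
$$
9U(y)+\|y\|^2\ge\frac{\alpha^3}{r}+\frac{\alpha^3}{r}+r^2\ge3\alpha^2 .
$$
Both inequalities are equalities for $y=\alpha x_0$.
\end{proof}

For $0\le\epsilon<1$ and an absolutely continuous path $y:[\epsilon,1]\to\X$,
let
$$
J_\epsilon(y)=\int_\epsilon^1
\left(\frac{\|y'(s)\|^2}{2}+\frac{W(y(s))}{s^2}\right)ds\in[0,+\infty],
\qquad J=J_0 .
$$
If $T>1$ and $\epsilon=T^{-1/3}$, the formula
\begin{equation}\label{subst}
x(t)=t^{2/3}\,y(s),\qquad s=t^{-1/3},
\end{equation}
is a bijection between the absolutely continuous paths $x:[1,T]\to\X$ and the
absolutely continuous paths $y:[\epsilon,1]\to\X$.

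\begin{lem}\label{change}
For two such paths related by (\ref{subst}) we have
\begin{equation}\label{identity}
3A_L(x)=J_\epsilon(y)+
\left[\frac{\|x(t)\|^2}{t}+3\alpha^2t^{1/3}\right]_{t=1}^{t=T},
\end{equation}
both sides being possibly $+\infty$.
\end{lem}

\begin{proof}
From $\dot x=\frac{s}{3}(2y-sy')$, $U(x)=s^2U(y)$ and $dt=-3s^{-4}ds$ we obtain
$$
3A_L(x)=\int_\epsilon^1\left(\frac{\|y'\|^2}{2}-\frac{2\,y\cdot y'}{s}
+\frac{2\|y\|^2+9U(y)}{s^2}\right)ds .
$$
The integrand is equal to
$$
\frac{\|y'\|^2}{2}+\frac{W(y)}{s^2}
-\frac{d}{ds}\left(\frac{\|y\|^2+3\alpha^2}{s}\right).
$$
The function in the last parentheses is absolutely continuous on
$[\epsilon,1]$, and it equals $\|x\|^2/t+3\alpha^2t^{1/3}$. Since $s=\epsilon$
corresponds to $t=T$, this gives (\ref{identity}).
\end{proof}

\section{\bf Construction of the solution}\label{construction}

Let $\Sigma$ be the set of absolutely continuous paths $y:[0,1]\to\X$ such that
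$$
y(0)=\alpha x_0,\qquad y(1)=x_i .
$$

\begin{thm}\label{existence}
The functional $J$ attains a finite minimum on $\Sigma$. If it is attained at
$y$, then the path $x(t)=t^{2/3}y(t^{-1/3})$ satisfies $x(1)=x_i$, is a
minimizer on every compact interval of $[1,+\infty)$, and is a collision-free
solution of (\ref{newton}) for $t>1$.
\end{thm}

We first check that $J$ is not identically $+\infty$ on $\Sigma$.

\begin{lem}\label{finite}
There is a path $y\in\Sigma$ with $J(y)<+\infty$.
\end{lem}

\begin{proof}
We have $U(x_i+ux_0)=\Or(1/u)$ as $u\to0^+$. Indeed, if two bodies coincide in
$x_i$, their distance in $x_i+ux_0$ is $u$ times their distance in
$x_0\in\Xh$, while the other distances have positive limits. Hence, if
$\delta\in(0,1/2)$ is small enough, the path
$$
y(s)=x_i+(1-s)^{2/3}x_0,\qquad 1-\delta\le s\le1,
$$
is collision-free for $s<1$, and along it $\|y'\|^2$ and $W(y)$ are
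$\Or((1-s)^{-2/3})$, which is integrable. On $[0,1/2]$ we take $y=\alpha x_0$;
there the integrand vanishes, by Lemma \ref{positive}. On $[1/2,1-\delta]$ we
join the two pieces by a piecewise affine path in the connected open set $\Xh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $(y_n)$ be a minimizing sequence for $J$ in $\Sigma$. By Lemma
\ref{finite} we may assume that $J(y_n)$ is bounded. Since $W\ge0$ and the ends
are fixed, $(y_n)$ is bounded in $H^1([0,1],\X)$. A subsequence therefore
converges, uniformly and weakly in $H^1$, to a path $y\in\Sigma$. The weak
lower semicontinuity of the $L^2$ norm, applied to $y_n'$, and Fatou's lemma,
applied to the nonnegative functions $W(y_n(s))/s^2$, give
$J(y)\le\liminf J(y_n)$. So the minimum is finite and attained.

Now let $y$ be any minimum point, let $T>1$ and $\epsilon=T^{-1/3}$. Consider
an absolutely continuous path $\bar x:[1,T]\to\X$ with the same ends as
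$x|_{[1,T]}$. The path $\bar y:[\epsilon,1]\to\X$ associated with $\bar x$ by
(\ref{subst}) has the same ends as $y|_{[\epsilon,1]}$. Extended by $y$ on
$[0,\epsilon]$, it belongs to $\Sigma$, so $J(y)\le J(\bar y)$. Subtracting the
common finite contribution of $[0,\epsilon]$, we get
$J_\epsilon(y)\le J_\epsilon(\bar y)$. The bracket in (\ref{identity}) is the
same for $x$ and for $\bar x$, hence $A_L(x|_{[1,T]})$ is finite and at most
$A_L(\bar x)$.

Thus $x$ is a minimizer on $[1,T]$ for every $T>1$, and therefore on every
compact interval. By Theorem \ref{marchal} it has no collision for $t>1$, so it
satisfies the Euler--Lagrange equation $\ddot x=\nabla U(x)$ there.
\end{proof}

\section{\bf Parabolicity of the solution}\label{parabolicity}

\begin{proof}[Proof of the Main Theorem]
Take $y$ and $x$ as in Theorem \ref{existence}, and put $\gamma(t)=x(t+1)$.
Then $\gamma(0)=x_i$, and (a) and (b) hold. Since $y$ is continuous at $0$,
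\begin{equation}\label{limit}
t^{-2/3}x(t)=y(t^{-1/3})\longrightarrow\alpha x_0
\qquad\text{as } t\to+\infty,
\end{equation}
so $\gamma$ is asymptotic to $x_0$. Parabolicity follows from (\ref{limit}) by
the same elementary remark as in \cite{MV}. As $\nabla U$ is homogeneous of
degree $-2$ and bounded near $\alpha x_0$,
$$
\ddot x(t)=t^{-4/3}\,\nabla U\big(y(t^{-1/3})\big)=\Or(t^{-4/3}).
$$
This is integrable at infinity, so $\dot x(t)$ has a limit $v$. Then
$x(t)/t\to v$, and (\ref{limit}) forces $v=0$. This proves (c).
\end{proof}

\section*{\bf Appendix: Two further properties of the solution}

We keep the paths $x$ and $y$ of Theorem \ref{existence}. The existence of a
solution with the first property below is due to \cite{PS}. The second estimate
is that of \cite{BPT}, which improves the one in \cite{PT}.

\begin{prop}
The path $x$ is a free time minimizer: for $1\le a<T$, no absolutely continuous
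path from $x(a)$ to $x(T)$, of any duration, has smaller action than
$x|_{[a,T]}$.
\end{prop}

\begin{proof}
By concatenation with $x|_{[1,a]}$, it suffices to treat $a=1$. Let
$\sigma:[1,T+\tau]\to\X$, where $\tau>1-T$, join $x_i$ to $x(T)$ with finite
action. Extend $\sigma$ by $x(t-\tau)$ for $t\ge T+\tau$, and let
$\bar y:(0,1]\to\X$ be associated with the extended path by (\ref{subst}). By
(\ref{limit}), $\bar y$ extends continuously to $0$ with the value
$\alpha x_0$. For $R>T$, Lemma \ref{change} gives
\begin{multline*}
3A_L(\sigma)-3A_L(x|_{[1,T]})
=J_{(R+\tau)^{-1/3}}(\bar y)-J_{R^{-1/3}}(y)\\
+\|x(R)\|^2\left(\frac1{R+\tau}-\frac1R\right)
+3\alpha^2\left((R+\tau)^{1/3}-R^{1/3}\right).
\end{multline*}
The second line is $\Or(R^{-2/3})$. Letting $R\to+\infty$, we find that the
left-hand side equals $J(\bar y)-J(y)$. In particular $J(\bar y)$ is finite, so
$\bar y'\in L^2$ and $\bar y\in\Sigma$. Therefore $J(\bar y)-J(y)\ge0$.
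\end{proof}

\begin{prop}
We have $x(t)=\alpha x_0t^{2/3}+\Or(t^{1/3})$ as $t\to+\infty$.
\end{prop}

\begin{proof}
Put $z=y-\alpha x_0$ and $\rho=\|z\|$. We must show that $\rho(s)=\Or(s)$ as
$s\to0$. On $(0,1)$ the Euler--Lagrange equation of $J$ reads
$z''=s^{-2}\nabla W(y)$. At the minimum point $\alpha x_0$, the function $W$
has zero gradient and nonnegative Hessian, so $z\cdot z''\ge-C\rho^3/s^2$ on
some interval $(0,\delta]$. For $\eta>0$, the function
$\rho_\eta=(\rho^2+\eta)^{1/2}$ satisfies
$\rho_\eta''\ge z\cdot z''/\rho_\eta\ge-C\rho^2/s^2$. Hence, in the sense of
distributions on $(0,\delta)$,
\begin{equation}\label{convex}
\rho''\ge-C\rho^2/s^2 .
\end{equation}
The Cauchy--Schwarz inequality gives $\rho^2\le2J(y)s$. By (\ref{convex}),
$\rho+C_1s\log s$ is then convex for some $C_1>0$. Being continuous on
$[0,\delta]$ and zero at $0$, it lies below a linear function, and so
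$\rho=\Or(s^{3/4})$. Using (\ref{convex}) again, $\rho+C_2s^{3/2}$ is convex
for some $C_2>0$, and the same argument gives $\rho=\Or(s)$.
\end{proof}

\end{document}
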